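# A short proof of Kostant's theorem on minimal coadjoint orbits and symplectic induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostant proved that a minimal coadjoint orbit of a non-compact simple Lie group arises by symplectic induction from a coadjoint orbit of a maximal compact subgroup. We give a short proof of the full theorem, with the same map and normalization. It rests on one norm inequality for the Lie bracket and one identity between 1-forms. Beyond these, only textbook structure theory is used.

## 1. Introduction

Let $G$ be a connected non-compact Lie group with finite center and simple Lie algebra $\mathfrak g$. We allow $\mathfrak g$ to have a complex structure. Let $K$ be a maximal compact subgroup, with Cartan decomposition $\mathfrak g=\mathfrak k+\mathfrak p$.

An irreducible $K$-submodule $V\subset\mathfrak p_{\mathbb C}$ determines, by Borel–Weil, an integral coadjoint $K$-orbit $X$. Its *symplectic induction* $\widetilde X$ is the symplectization of its prequantum circle bundle. Kostant's main theorem [Ko, Theorem 0.2, detailed in Theorems 3.10, 3.13 and 3.16] says that $\widetilde X$ is symplectomorphic to a non-zero coadjoint $G$-orbit $Z$ of minimal dimension, and that the $K$-moment map sends $Z$ onto $\mathbb R^+X$.

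### Previous work

Kostant's is the only complete proof known to me. Parts of the theorem can also be reached by other routes.

* Vergne [Ve] used instantons to prove that orbits paired by the Kostant–Sekiguchi correspondence [Se] are $K$-diffeomorphic. Brylinski [Br] developed the resulting Kähler geometry.
* Kobayashi and Oshima [KO, Proposition 2.2] describe the minimal nilpotent $K_{\mathbb C}$-orbits in $\mathfrak p_{\mathbb C}$. This description can be linked to $Z$ through the theorem of Barbasch and Sepanski [BS] that the correspondence preserves the closure order.
* Okuda [Ok] characterizes and counts the minimal real nilpotent orbits when $\mathfrak g_{\mathbb C}$ is simple.
* Conical coadjoint orbits give homogeneous contact manifolds (see [AG]), and compact homogeneous contact manifolds with an invariant contact form are circle bundles [BW]. These facts explain the shape of the theorem, but do not identify $V$ or the normalization.

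### What is new

The theorem is Kostant's; the contribution here is the proof. It uses none of the results just listed and no lemma of [Ko]. It replaces the three substantial parts of Kostant's argument as follows.

| Step | In [Ko] | Here |
|---|---|---|
| Identifying $V$ and its weight | $\mathfrak{sl}_2$-module analysis of $\mathfrak g_{\mathbb C}$ and a multiplicity-one theorem (2.7–2.14) | inequality (5) |
| Showing that the map is symplectic | splitting both tangent spaces, comparing the pieces, and transporting the result (3.1, 3.3–3.10) | identity (6) |
| Deciding whether there are one or two orbits | transitivity on a sphere in a root space, and the Cartan–Helgason theorem (3.11–3.12) | the first step, applied to a second root vector |

The main observation is that a bound on $[q,y]$ can be read in two ways. With $q\in\mathfrak p$ fixed, it bounds the restricted roots. With $y\in\mathfrak k$ fixed, it bounds the weights of $\mathfrak p_{\mathbb C}$. The Cayley transform of a longest restricted root vector attains the second bound, so it is a highest weight vector.

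The bound itself is classical: it underlies Helgason's estimate of the curvature of a symmetric space [He, Ch. VII, §11]. Detecting special vectors by an extremal norm is in the spirit of Ness [Ne] and Schmid–Vilonen [SV]. Comparing primitives of symplectic forms is the usual viewpoint of contact geometry. From Kostant I keep the construction of the map, the comparison of stabilizers, and the limit argument in §4.

## 2. Notation and statement

Let $\theta$ be the Cartan involution and $(\ ,\ )$ a positive multiple of the Killing form, both extended complex-linearly. A bar denotes conjugation with respect to $\mathfrak g$. The formula $|y|^2=-(y,\theta\bar y)$ defines a $K$-invariant Hermitian norm on $\mathfrak g_{\mathbb C}$. It equals $(y,y)$ on $\mathfrak p$ and on $i\mathfrak k$, and it makes $\operatorname{ad}q$ self-adjoint for $q\in\mathfrak p$.

We write $gy$ for $\operatorname{Ad}(g)y$ and $K_y$ for the stabilizer of $y$ in $K$. We use $(\ ,\ )$ to identify $\mathfrak g^*$ with $\mathfrak g$ and $\mathfrak k^*$ with $\mathfrak k$, and to regard roots and weights as vectors. The $K$-moment map of a coadjoint $G$-orbit is then the projection $\mu(y)=\frac12(y+\theta y)$.

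### Standard facts

We use the following; see [Kn, Chs. IV–VI] and [He, Ch. VIII].

**(F1)** The group $K$ is connected, and there is an Iwasawa decomposition $G=KAN$. Every element of $\mathfrak p$ is $K$-conjugate into $\mathfrak a=\operatorname{Lie}A$. The algebra $\mathfrak g$ is the sum of $\mathfrak g_0$ and the restricted root spaces $\mathfrak g_\gamma$, and $\mathfrak n=\operatorname{Lie}N=\sum_{\gamma>0}\mathfrak g_\gamma$.

**(F2)** The stabilizer in $K$ of an element of $\mathfrak k$ is connected.

**(F3)** In a finite-dimensional complex $K$-module, a weight vector $v$ killed by all positive root vectors generates an irreducible submodule $V$. The *extremal vectors* of $V$ are its highest weight vectors for all choices of maximal torus and positive system. They form the set $\mathbb C^*Kv$.

**(F4)** (É. Cartan.) In the *non-Hermitian case*, $\mathfrak p_{\mathbb C}$ is irreducible. In the *Hermitian case*, it has exactly two irreducible submodules. They are complex conjugate, and a central element $c\in\mathfrak k$ acts on them by $i$ and $-i$.

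If the vector $v$ in (F3) has weight $\lambda$, the *Borel–Weil orbit* of $V$ is by definition $K(\lambda/2\pi i)\subset\mathfrak k$.

### A root vector and its Cayley transform

Let $\psi\in\mathfrak a$ be a restricted root of maximal length, moved by the Weyl group so that $(\psi,\gamma)\ge0$ for all $\gamma>0$. Scale the form so that $|\psi|^2=2$. For $\gamma>0$ the vector $\psi+\gamma$ is too long to be a root, so $[\mathfrak n,\mathfrak g_\psi]=0$.

Let $e\in\mathfrak g_\psi$ be any unit vector, so that $\theta e\in\mathfrak g_{-\psi}$. The element $[\theta e,e]$ lies in $\mathfrak p$ and commutes with $\mathfrak a$, so it lies in $\mathfrak a$. For $a\in\mathfrak a$ we have $([\theta e,e],a)=(\theta e,[e,a])=(\psi,a)$. Hence
$$[\theta e,e]=\psi,\qquad [\psi,e]=2e,\qquad[\psi,\theta e]=-2\theta e .$$
Put
$$v=v(e)=\tfrac12\bigl(e-\theta e+i[\theta e,e]\bigr)\in\mathfrak p_{\mathbb C},\qquad h=i(e+\theta e)\in i\mathfrak k. \tag{1}$$
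The vectors $e,\theta e,\psi$ are orthogonal for the Hermitian product, being eigenvectors of $\operatorname{ad}\psi$ with distinct eigenvalues. Direct substitution gives
$$[h,v]=2v,\qquad [v,\bar v]=h,\qquad |h|^2=2,\qquad |v|=1. \tag{2}$$
In particular, $e$ can be recovered from $v$:
$$e=\tfrac12\bigl(v+\bar v-i[v,\bar v]\bigr). \tag{3}$$
Formulas (1) and (3) commute with $K$. So for unit vectors $e,e'\in\mathfrak g_\psi$ and $k\in K$,
$$ke=e'\iff k\,v(e)=v(e'). \tag{4}$$

### The two symplectic manifolds

Following Kostant, put
$$\varepsilon=e/\pi,\qquad \nu=\mu(\varepsilon)=h/2\pi i,\qquad Z=G\varepsilon,\qquad X=K\nu .$$

The orbit through $\xi$ carries the Kirillov–Kostant–Souriau form $\omega([a,\xi],[b,\xi])=(\xi,[b,a])$. By the Maurer–Cartan equation, its pullback to the group under $g\mapsto g\xi$ is $d(\xi,g^{-1}dg)$. Sending $y$ to the linear function $(\,\cdot\,,y)$ on the orbit is a homomorphism into the Poisson algebra.

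Suppose $K_\nu$ has a character $\chi$ with differential $2\pi i(\nu,\cdot\,)$. The prequantum circle bundle of $X$ is then
$$L^1=K\times_{K_\nu}U(1),\qquad [kl,z]=[k,\chi(l)z]\quad(l\in K_\nu).$$
Its connection form $\alpha$ pulls back to $(\nu,k^{-1}dk)$ under $k\mapsto[k,1]$. The *symplectic induction* of $X$ is
$$\widetilde X=L^1\times\mathbb R^+,\qquad\omega_{\widetilde X}=d(r\alpha),$$
where $r$ is the coordinate on $\mathbb R^+$. Thus $\dim\widetilde X=\dim X+2$.

**Theorem (Kostant).**

**(a)** *The vector $v$ is an extremal vector of weight $h$ in an irreducible $K$-submodule $V\subset\mathfrak p_{\mathbb C}$. Thus $X$ is the Borel–Weil orbit of $V$. The character $\chi$ exists and gives the action of $K_\nu$ on $\mathbb Cv$.*

**(b)** *The formula $\beta([k,1],r)=r\,k\varepsilon$ defines a $K\times\mathbb R^+$-equivariant symplectic diffeomorphism*
$$\beta:(\widetilde X,\omega_{\widetilde X})\to(Z,\omega_Z).$$
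*It yields a Lie algebra embedding $\mathfrak g\to C^\infty(\widetilde X,\mathbb R)$. Moreover $\mu(Z)=\mathbb R^+X$.*

**(c)** *Replacing $e$ by $-e$ replaces $(V,X,Z)$ by $(\bar V,-X,-Z)$, so (a) and (b) cover every irreducible submodule of $\mathfrak p_{\mathbb C}$. Every non-zero vector of $\mathfrak g_\psi$ lies in $Z\cup-Z$. In the non-Hermitian case, $X=-X$ and $Z=-Z$. In the Hermitian case, $X\ne-X$, and $Z$ and $-Z$ are distinct and have disjoint moment images.*

**(d)** *Every non-zero coadjoint $G$-orbit has dimension at least $\dim Z$. If a symplectic manifold $W$ admits a non-zero homomorphism $\mathfrak g\to C^\infty(W,\mathbb R)$, then $\dim W\ge\dim\widetilde X$.*

**(e)** *The image $\mathbb PZ$ of $Z$ in the real projective space $\mathbb P(\mathfrak g)$ is the only closed $G$-orbit, and its preimage is $Z\cup-Z$. Every other orbit in $\mathbb P(\mathfrak g)$ contains $\mathbb PZ$ in its closure and has strictly larger dimension.*

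## 3. The symplectic isomorphism

### Proof of (a)

We have
$$|[q,y]|\le\sqrt2\,|q|\,|y|\qquad(q\in\mathfrak p_{\mathbb C},\ y\in\mathfrak g). \tag{5}$$
Indeed, for $q\in\mathfrak a$ the self-adjoint operator $\operatorname{ad}q$ has eigenvalues $0$ and $(\gamma,q)$, where $|\gamma|\le\sqrt2$. Conjugating by $K$ gives (5) for $q\in\mathfrak p$. Adding the squared inequalities for the real and imaginary parts of $q$ gives it for $q\in\mathfrak p_{\mathbb C}$.

Choose a maximal abelian subalgebra $\mathfrak t\subset\mathfrak k$ containing $\nu$. Let $\lambda\in i\mathfrak t$ be a weight of $\mathfrak p_{\mathbb C}$. In (5), take $q$ of weight $\lambda$ and $y=i\lambda$. This gives $|\lambda|^2\le\sqrt2\,|\lambda|$. So *every weight of $\mathfrak p_{\mathbb C}$ satisfies $|\lambda|^2\le2$.*

If the weight $\lambda$ occurs in $v$, then $(\lambda,h)=2$ by (2), and so
$$|\lambda-h|^2=|\lambda|^2-4+2\le0 .$$
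Hence $v$ is a weight vector of weight $h$.

Let $\rho$ be a root of $\mathfrak k_{\mathbb C}$ with $(\rho,h)\ge0$. Then $h+\rho$ is too long to be a weight, so the root space of $\rho$ kills $v$. These roots include a positive system. By (F3), $v$ is an extremal vector of an irreducible submodule $V$.

The complexified Lie algebra of $K_\nu$ is spanned by $\mathfrak t$ and the root spaces with $(\rho,h)=0$. On it we have $[y,v]=(h,y)v$, since this holds on $\mathfrak t$ and both sides vanish on those root spaces. By (F2), $K_\nu$ acts on $\mathbb Cv$ by a character $\chi$ with differential $(h,\cdot\,)=2\pi i(\nu,\cdot\,)$. ∎

### Proof of (b)

Since $(\nu,\nu)\ne0$, the character $\chi$ maps onto $U(1)$. So $K$ is transitive on $L^1$, and the stabilizer of $[1,1]$ is $\ker\chi$. By (4) we have $K_v=K_\varepsilon$, and this group lies in $K_\nu$ because $\nu=\mu(\varepsilon)$. Therefore
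$$K_\varepsilon=K_v=\ker\chi .$$

Put $a_r=\exp(\frac12(\log r)\psi)$, so that $a_r\varepsilon=r\varepsilon$. The group $N$ fixes $\varepsilon$ and $A\varepsilon=\mathbb R^+\varepsilon$, so
$$Z=KAN\varepsilon=\mathbb R^+K\varepsilon .$$
As $K$ preserves norms, the stabilizer of $\varepsilon$ in $K\times\mathbb R^+$ is $\ker\chi\times\{1\}$. Thus $\widetilde X$ and $Z$ are homogeneous spaces of $K\times\mathbb R^+$ with the same stabilizer, and $\beta$ is the resulting equivariant diffeomorphism.

Let $p:K\times\mathbb R^+\to\widetilde X$ be the surjective submersion $p(k,r)=([k,1],r)$. Then $\beta(p(k,r))=g\varepsilon$ with $g=ka_r$, and
$$g^{-1}dg=\operatorname{Ad}(a_r^{-1})(k^{-1}dk)+\psi\,\frac{dr}{2r}.$$
Since $(\varepsilon,\psi)=0$ and $\nu$ is the $\mathfrak k$-component of $\varepsilon$,
$$(\varepsilon,g^{-1}dg)=(a_r\varepsilon,k^{-1}dk)=r\,(\nu,k^{-1}dk)=p^*(r\alpha). \tag{6}$$
Applying $d$ gives $p^*\beta^*\omega_Z=p^*\omega_{\widetilde X}$. Hence $\beta^*\omega_Z=\omega_{\widetilde X}$.

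It follows that $y\mapsto(\beta(\cdot),y)$ is a non-zero homomorphism $\mathfrak g\to C^\infty(\widetilde X,\mathbb R)$. It is injective because $\mathfrak g$ is simple. Finally, $\mu(r\,k\varepsilon)=r\,k\nu$, so $\mu(Z)=\mathbb R^+X$. ∎

## 4. Signs and minimality

### Proof of (c)

By (1), $v(-e)=-\bar v$. Together with (F4), this proves the first assertion.

Since $\chi$ is onto, (F3) shows that the unit extremal vectors of $V$ form the single orbit $Kv(e)$. Likewise those of $\bar V$ form $Kv(-e)$. Now apply (a) to any unit vector $e'\in\mathfrak g_\psi$. It shows that $v(e')$ is a unit extremal vector of $V$ or of $\bar V$. By (4), $e'\in Ke\cup K(-e)$. Hence $\mathfrak g_\psi\setminus\{0\}\subset Z\cup-Z$.

In the non-Hermitian case $\bar V=V$, so $v(-e)\in Kv(e)$. Then $-e\in Ke$ by (4), which gives $Z=-Z$ and $X=-X$.

In the Hermitian case $2\pi i(\nu,c)v=[c,v]=\pm iv$, so $(\nu,c)\ne0$. The linear function $(\,\cdot\,,c)$ is $K$-invariant, so it has a constant non-zero sign on $\mu(Z)=\mathbb R^+X$. It has the opposite sign on $\mu(-Z)=-\mathbb R^+X$. These two sets are therefore disjoint. ∎

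### Proof of (d)

A non-zero orbit $Y$ spans an ideal, hence all of $\mathfrak g$. So some $y\in Y$ has a non-zero component $y_\psi\in\mathfrak g_\psi$.

For $\gamma$ a restricted root or zero, the operator $r^{-1}\operatorname{Ad}(a_r)$ acts on $\mathfrak g_\gamma$ by the scalar $r^{((\gamma,\psi)-2)/2}$. By Cauchy–Schwarz, $(\gamma,\psi)<2$ unless $\gamma=\psi$. Using (c), we obtain
$$\lim_{r\to\infty}r^{-1}a_ry=y_\psi\in Z\cup-Z. \tag{7}$$
The rank of $\operatorname{ad}y$ is unchanged by conjugating and scaling $y$, and rank cannot increase in a limit. Therefore
$$\dim Y=\operatorname{rank}\operatorname{ad}y\ \ge\ \operatorname{rank}\operatorname{ad}y_\psi=\dim Z .$$

Now let $a\mapsto f_a$ be a non-zero homomorphism $\mathfrak g\to C^\infty(W,\mathbb R)$. Choose $w\in W$ at which some $f_a$ is non-zero, and define $\xi\in\mathfrak g\setminus\{0\}$ by $(\xi,a)=f_a(w)$. The skew form
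$$(a,b)\longmapsto(\xi,[a,b])=\{f_a,f_b\}(w)$$
has rank $\dim G\xi$. It factors through the linear map $a\mapsto df_a(w)\in T_w^*W$. Hence $\dim W\ge\dim G\xi\ge\dim Z=\dim\widetilde X$. ∎

### Proof of (e)

Since $Z=\mathbb R^+K\varepsilon$, the set $\mathbb PZ$ is a single $K$-orbit, hence compact, and its preimage is $Z\cup-Z$. By (7) it lies in the closure of every orbit $\mathbb PY$. So it is the only closed orbit.

The dimension of $K$-orbits is lower semicontinuous, so by (7) the orbit $\mathbb PY$ contains a $K$-orbit of dimension at least $\dim\mathbb PZ$. Suppose $\dim\mathbb PY\le\dim\mathbb PZ$. Then this compact $K$-orbit is open in the connected manifold $\mathbb PY$, so it is all of $\mathbb PY$. Thus $\mathbb PY$ is closed, and it equals $\mathbb PZ$. ∎

## 5. Remarks on the formulation

**1. The data agree with Kostant's.** He takes $\psi$ to be the maximal positive root and also describes $\mathfrak g_\psi$ as the center of $\mathfrak n$. His short argument shows that this is our $\psi$. Suppose $0\neq u\in\mathfrak g_\gamma$ commutes with $\mathfrak n$. Simplicity and the Poincaré–Birkhoff–Witt theorem give $\mathfrak g=U(\theta\mathfrak n)U(\mathfrak g_0)u$. So $\gamma-\psi$ is a sum of positive roots, possibly empty. Hence $(\gamma,\psi)\ge2$, which forces $\gamma=\psi$. Our $v$, $h$, $\varepsilon$ and $\beta$ are those of equations (2.39), (3.1) and (3.10) of [Ko].

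**2. The Kostant–Sekiguchi partner.** By definition, the correspondence pairs $Z=Ge$ with $K_{\mathbb C}v$. By (a), the latter is the cone $E=\mathbb R^+Kv$ of extremal vectors of $V$. Identify $\widetilde X$ with $E$ by $([k,1],r)\mapsto r\,kv$. Then (3) puts the symplectomorphism in closed form:
$$\beta(u)=\frac1{2\pi}\left(u+\bar u-\frac{i\,[u,\bar u]}{|u|}\right),\qquad u\in E .$$

**3. Real-valued functions.** The minimality of the embedding, here and in [Ko, Remark 3.14], must be understood for real-valued functions. For the real Lie algebra $\mathfrak g=\mathfrak{sl}_2(\mathbb C)=\mathfrak{su}(2)\otimes\mathbb C$, the complex-valued linear functions on $X=S^2$ already form a copy of $\mathfrak g$.
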